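\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Locating the Transition in Greedy Search on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when greedy search without backtracking finds a distant node in Lancaster's circle and XOR random graphs. When links of length $d$ have probability $z/d$, we prove that the proposed transition does not exist: the success probability is bounded away from zero for every $z>0$. For small $z$ it is $A(\kappa z)^{1/z}(1+O(z))$ on the circle, with explicit $A$ and $\kappa$, and $z^{2/z}e^{O(1/z)}$ for the XOR metric. A true transition occurs in much sparser graphs. On the circle we give a necessary and sufficient condition for success, valid for every non-increasing link probability. For link probability $c/(d\ln d)$ the critical value is $c=2$ on the circle and $c=4$ for the XOR metric.
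\end{abstract}

\maketitle

\section{Introduction}

Kleinberg \cite{Kleinberg} showed that a lattice with suitably distributed long links can be navigated by always moving to the neighbour nearest the target. The peer-to-peer systems Chord \cite{Chord} and Kademlia \cite{Kademlia} rely on the same idea. Much of the theory concerns the number of hops when delivery is guaranteed \cite{Aspnes,DW,CaiDevroye}. If all the links are random, however, the search can meet a dead end, and the first question is whether it arrives at all.

Lancaster \cite{Lancaster} posed this question for graphs with the Chord and Kademlia metrics in which a link of length $d$ is present with probability $z/d$. He derived recursions for the success probability and solved the circle at $z=1$. Numerical solutions for both metrics suggested a transition below which the probability vanishes at large distance. For the circle, a second order expansion about $z=1$ placed it at $z_c\approx0.38$.

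The closest other work is that of Kong, Bridgewater and Roychowdhury \cite{Kong}. They use simplified Markov chains to show that Chord and Kademlia, with one link per distance scale, remain routable under random node failures. We borrow their organisation of the success probability as a product over scales. Sun and ben-Avraham \cite{Sun} solve recursions for greedy connectivity in other graphs on a circle, and Bringmann et al.\ \cite{GIRG} prove a constant success probability in scale-free geometric graphs. None of these works treats Lancaster's model or gives the thresholds found here.

We prove that there is no transition in $z$ for either metric. The success probability instead has an essential singularity at $z=0$, which we compute and which is easily mistaken for a threshold. We then locate the true transition, at a mean degree of order $\ln\ln N$ rather than $\ln N$.

The next two sections describe the graphs and the search. Section \ref{routability} states and proves the results, first for the circle and then for the XOR metric. Two calculations are left to the appendices.

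\section{Graphs}

The nodes are labelled $0,\dots,N-1$, and we use the two metrics of \cite{Lancaster}.

\medskip
\noindent{\bf Circle metric.} The link from $a$ to $b$ is directed and has length $(b-a)\bmod N$.

\medskip
\noindent{\bf XOR metric.} Here $N=2^n$. The link between $a$ and $b$ is undirected and has length $a\oplus b$.

\medskip
Links are present independently, with probability $p(d)$ at length $d$. The sequence $p$ is non-increasing, does not depend on $N$, and has $p(1)>0$. Two families are of special interest.
\begin{description}
\item[Harmonic:] $p(d)=z/d$ with $0<z\le1$. The mean degree is $z\ln N+O(1)$.
\item[Marginal:] $p(1)<1$ and $p(d)=c/(d\ln d)$ for all large $d$, with $c>0$. The mean degree is $c\ln\ln N+O(1)$.
\end{description}
On the circle, degree means out-degree.

The letter $C$ denotes a positive constant that may change from line to line, and $X\asymp Y$ means $X/C\le Y\le CX$. For the harmonic family, constants are independent of $z$ unless we say that $z$ is fixed. For the marginal family they may depend on $p$. We write $\psi$ for the digamma function and $\gamma$ for Euler's constant.

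\section{Greedy Routing}

The search moves to the neighbour closest to the target, and fails if no neighbour is closer than the current node. Let $r(d)$ be the probability of success from distance $d$, with $r(0)=1$.

Each step depends only on links from the current node to closer nodes, so no link is inspected twice. The remaining distance is therefore a Markov chain that is killed at dead ends. We shall also use the \emph{retrying walk}, which at a dead end stays where it is and draws its links again. The search succeeds exactly when this walk never has to retry.

On the circle the search takes the longest link of length at most $d$. If $p(1)=1$ it always succeeds, so assume $p(1)<1$ and define
\begin{equation}
a_d=\prod_{k=1}^d(1-p(k)),\qquad w_k=\frac{p(k)}{a_k}=\frac1{a_k}-\frac1{a_{k-1}},\qquad v(d)=\sum_{k=1}^d kw_k .
\end{equation}
From distance $d$, a dead end has probability $a_d$ and a hop of length $k$ has probability $a_dw_k$. Lancaster's recursion $r(d)=a_d\sum_kw_kr(d-k)$ can thus be written as
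\begin{equation}
(L-1)r(d)=0\quad(d\ge1),\qquad Lf(d)=\sum_{k=1}^dw_k\,[f(d-k)-f(d)] .
\end{equation}
The operator $L$ generates a continuous time version of the random walk with a barrier \cite{IksanovMohle}.

Since $(L-1)f(d)=\sum_kw_kf(d-k)-f(d)/a_d$, induction on $d$ gives a \emph{comparison principle}. If $f\le g$ on $[0,M)$ and $(L-1)f\ge(L-1)g$ on $[M,\infty)$, then $f\le g$ everywhere.

\section{Routability}\label{routability}

\subsection{Circle Metric}

\noindent{\bf A criterion for success.}
For every non-increasing $p$ with $0<p(1)<1$ we prove that
\begin{equation}\label{criterion}
\inf_d r(d)>0\quad\text{if}\quad\sum_{d\ge1}\frac1{v(d)}<\infty,
\qquad\quad
\lim_{d\to\infty}r(d)=0\quad\text{if}\quad\sum_{d\ge1}\frac1{v(d)}=\infty .
\end{equation}
This resembles Schweinsberg's test for a coalescent to come down from infinity \cite{Schweinsberg}. The first half is an exponential form of the drift bound of Karp, Upfal and Wigderson \cite{KUW}.

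Let $s_d(M)$ be the probability that a search from $d$ reaches $[0,M)$, so that $s_d(1)=r(d)$. As a function of $d$ it equals $1$ below $M$ and is annihilated by $L-1$ elsewhere. Put
\[
f(d)=\exp\Big(-\sum_{j=1}^d\frac1{v(\max(j,M))}\Big).
\]
For $d\ge M$ the monotonicity of $v$ gives $f(d-k)\ge f(d)\,(1+k/v(d))$, and hence $Lf\ge f$. By comparison,
\begin{equation}\label{lower}
s_d(M)\ge\exp\Big(-\frac M{v(M)}-\sum_{j>M}\frac1{v(j)}\Big).
\end{equation}
The case $M=1$ is the first half of (\ref{criterion}). When the series converges, the right side also tends to $1$ as $M\to\infty$.

For the second half, let $M\ge4$ be a power of two and put $b_M=M/v(M)$. Suppose the search starts in $[M/2,M)$, and let $h$ be the probability that it fails before reaching $[0,M/4)$. At distance $d'<M$ the probability of failing is $a_{d'}$. The mean length of the next hop, counting a dead end as zero, is $a_{d'}v(d')\le a_{d'}v(M)$. Summing over the steps until failure or arrival in $[0,M/4)$, the mean distance covered is at most $v(M)h$. It is also at least $(1-h)M/4$, so
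\[
h\ge\frac{b_M}{b_M+4}.
\]

We must check that the search does not usually jump over $[M/2,M)$. Call $M$ regular if $a_M/a_{M/2}\ge1/2$. From a distance $d'\ge M$, let $x$ and $x'$ be the probabilities of having no link into $[0,M/2)$ and into $[M/2,M)$ respectively. Because $p$ is non-increasing, $x\ge x'$ and $x\ge a_M/a_{M/2}$. The hop lands in these two intervals with probabilities $1-x$ and $x(1-x')\ge x(1-x)$. For regular $M$, a search entering $[0,M)$ therefore does so in the upper half with probability at least $1/3$, and
\begin{equation}\label{contract}
s_d(M/4)\le s_d(M)\Big(1-\frac{b_M}{3(b_M+4)}\Big)\qquad(d\ge M).
\end{equation}

If $M$ is not regular, then $v(M)\ge\frac M2(1/a_M-1/a_{M/2})\ge M/(4a_M)$, so $b_M\le4a_M$. The $i$th such $M$ has $a_M\le2^{-i}$, so these scales contribute at most $4$ to $\sum_Mb_M$. Now $\sum_{M\le d<2M}1/v(d)\le b_M$. If $\sum1/v(d)$ diverges, then $\sum b_M/(b_M+4)$ diverges over the regular $M$ of one of the two forms $4^i$ and $2\cdot4^i$. Multiplying (\ref{contract}) over those $M\le d$, and using that $s_d(M)$ increases with $M$, gives $r(d)\to0$. This proves (\ref{criterion}).

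\medskip
\noindent{\bf Location of the transition.}
For the harmonic family $a_k\le k^{-z}$, so $v(d)=z\sum_{k\le d}1/a_k\ge zd^{1+z}/(1+z)$. Hence
\begin{equation}\label{notransition}
r(d)\ge\exp\Big(-\frac{1+z}{z}\,\zeta(1+z)\Big)>0\qquad\text{for all $d$ and all $0<z\le1$},
\end{equation}
and there is no transition in $z$.

For the marginal family $a_d\asymp(\ln d)^{-c}$ and $v(d)\asymp d(\ln d)^{c-1}$ for large $d$. Therefore
\begin{equation}\label{ctwo}
\inf_dr(d)>0\quad\text{if }c>2,\qquad\quad r(d)\to0\quad\text{if }c\le2 .
\end{equation}

No other non-increasing $p$ with $p(1)<1$ can lower the constant $2$ in the mean degree. Indeed, $\sum_{d\le N}v(d)/d^2\le2\sum_{k\le N}w_k\le2/a_N$, so the Cauchy--Schwarz inequality gives
\[
\Big(\sum_{\sqrt N<d\le N}\frac1d\Big)^2\le\frac2{a_N}\sum_{d>\sqrt N}\frac1{v(d)} .
\]
Unless $r(d)\to0$, the last sum tends to zero and so $a_N\ln^2N\to0$. If $p(d)\to0$, this forces a mean degree of at least $(2-o(1))\ln\ln N$. If $p(d)\not\to0$, the mean degree is linear in $N$.

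\medskip
\noindent{\bf The limit and the number of hops.}
Fix $z<1$ in the harmonic family. We first show by a Doeblin argument that $r=\lim_{d\to\infty} r(d)$ exists.

From $d'\ge M$, the probability of landing at a given $i<M/2$ is $p(d'-i)\,a_{d'}/a_{d'-i}\asymp1/d'$. The probability of landing anywhere in $[0,M)$ is $\asymp M/d'$. So for any start $d\ge M$, the point of entry into $[0,M)$, given that there is one, equals each $i<M/2$ with probability $\asymp1/M$. Any two such entrance laws share a mass of at least some $\epsilon>0$, and each gives mass at most $CK/M$ to $[0,K)$ when $K\le M/2$. With $\Delta_K=\sup_{d,d'\ge K}|r(d)-r(d')|$ it follows that
\[
\Delta_M\le(1-\epsilon)\Delta_K+CK/M+2\sup_d\,(1-s_d(M)).
\]
Let $M\to\infty$, using (\ref{lower}), and then let $K\to\infty$. This gives $\Delta_K\to0$, so the limit exists.

Lancaster found by a formal expansion that the mean number of hops in a successful search satisfies
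\begin{equation}\label{hops}
\langle k\rangle\sim\frac{\ln d}{\psi(1+z)+\gamma},
\end{equation}
and regarded it as meaningful only above the transition. It holds for every $z$, by a standard renewal argument (compare \cite{AlsmeyerMarynych}).

Let $\xi$ be the decrease of $\ln(1+d)$ in one step of the retrying walk. Counting landing sites gives $P(\xi>t)\le2e^{-t}$. Since $a_d/a_{\lfloor xd\rfloor}\to x^z$, the mean of $\xi$ tends as $d\to\infty$ to
\[
\bar\xi=-\int_0^1zx^{z-1}\ln(1-x)\,dx=\psi(1+z)+\gamma .
\]
This mean is positive at every $d\ge1$, and so is bounded below. The number $T$ of steps to reach $0$ thus has mean $O(\ln d)$. The sum of the conditional means of $\xi$ along the walk differs from $\ln(1+d)$ by a martingale of variance $O(\ln d)$. The time spent in any fixed interval $[1,K]$ has bounded mean. Hence $\mathbb E|\bar\xi T-\ln d|=o(\ln d)$. By (\ref{notransition}) this remains true after conditioning on success, which proves (\ref{hops}).

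\medskip
\noindent{\bf The essential singularity.}
We now prove that, as $z\to0$,
\begin{equation}\label{asymptotic}
r=A\,(\kappa z)^{1/z}\,\big(1+O(z)\big).
\end{equation}
In terms of $u(\beta)=-\gamma-\psi(\beta)$, the constants are
\begin{equation}
\ln\kappa=\int_0^1\ln u(\beta)\,d\beta,\qquad
A=e^{(\gamma+J)/2-1},\qquad
J=\int_0^1\Big(\frac{\zeta(2)}{u(\beta)}-\frac1{1-\beta}\Big)d\beta .
\end{equation}
For orientation only, a five point quadrature gives $\kappa\approx1.35$ and $A\approx0.32$.

The method is to construct an almost exact solution of the recursion and apply the comparison principle. Let $E_\beta(d)=\prod_{i=1}^d(1-(1-\beta)/i)$, which is the coefficient of $x^d$ in $(1-x)^{-\beta}$, and put
\[
\omega=\frac{\pi z}{\sin\pi z},\qquad\chi(\beta)=1-\frac{\Gamma(\beta+z)}{\Gamma(\beta)\Gamma(1+z)} .
\]
Clearly $LE_1=0$. Appendix \ref{operator} shows that $L$ raises the index by $z$: uniformly in $d\ge1$ and $0<\beta\le1-z$,
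\begin{equation}\label{ladder}
LE_\beta(d)=\omega\chi(\beta)E_{\beta+z}(d)+O\big((\beta+z)w_d\big).
\end{equation}
This suggests a series of the kind familiar from self-similar Markov processes \cite{BertoinYor}. Write $1/z=K+\delta$ with $K$ an integer and $0<\delta\le1$. Set $\beta_n=(n+\delta)z$, so that $\beta_K=1$, and define
\[
g=\sum_{n=0}^Kc_nE_{\beta_n},\qquad c_0=\frac1{\Gamma(1+\delta)},\qquad c_{n+1}=\omega\chi(\beta_n)\,c_n .
\]
Appendix \ref{product} shows that $c_n=(1+O((n+1)^3z^2))/\Gamma(n+1+\delta)$. The sum of (\ref{ladder}) therefore telescopes, giving
\[
(L-1)g=-c_0E_{\delta z}+O(zw_d),\qquad g(0)=\sum_{n\ge0}\frac1{\Gamma(n+1+\delta)}+O(z^2).
\]

It remains to cancel the term $c_0E_{\delta z}$. Let $y_d=E_{1+z}(d)$ and
\[
S(y)=\frac1{\Gamma(\delta)}\int_0^\infty e^{-t}(y+t)^{\delta-1}dt,\qquad
\phi(0)=S(1),\qquad\phi(d)=S(y_d)-S(y_{d-1})\quad(d\ge1).
\]
Appendix \ref{operator} shows that $\phi(d)=O(z/d)$ and
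\begin{equation}\label{correction}
(L-1)\phi=c_0E_{\delta z}+O(zw_d).
\end{equation}
The series for the incomplete gamma function gives $S(1)=e-\sum_{n\ge0}1/\Gamma(n+1+\delta)$. So $f=g+\phi$ satisfies
\[
(L-1)f=O(zw_d),\qquad f(0)=e+O(z),\qquad\lim_{d\to\infty}f(d)=c_K .
\]

Changing $f(0)$ by $\eta$ changes $(L-1)f(d)$ by exactly $\eta w_d$ for $d\ge1$. Taking $\eta=\pm Cz$ therefore gives the error a definite sign. The comparison principle then yields
\[
(e-Cz)\,r(d)\le f(d)\le(e+Cz)\,r(d)\qquad\text{for all }d\ge1 .
\]
In particular $r=(c_K/e)(1+O(z))$. The evaluation of $c_K$ in Appendix \ref{product} completes the proof of (\ref{asymptotic}).

This accounts for the apparent transition. The leading term of (\ref{asymptotic}) is about $2\times10^{-2}$ at $z=0.3$, $5\times10^{-4}$ at $z=0.2$ and $7\times10^{-10}$ at $z=0.1$. Moreover the direct link alone gives $r(d)\ge z/d$, so $r(d)$ cannot be near its limit until $d$ is at least of order $z(\kappa z)^{-1/z}$. For small $z$ this is far beyond the range $d\le10^6$ examined in \cite{Lancaster}.

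\subsection{XOR Metric}

Here $r(d)$ depends strongly on the binary digits of $d$, so we also consider the success probability $\bar r_N=N^{-1}\sum_{d<N}r(d)$ for a uniformly random target. For the harmonic family we prove
\begin{align}
\inf_dr(d)&>0&&\text{for every }0<z\le1,\label{xpos}\\
\bar r_N&=z^{2/z}e^{O(1/z)}&&\text{for small $z$, uniformly in }N\ge z^{-2/z}.\label{xsmall}
\end{align}
For the marginal family we prove
\begin{equation}\label{cfour}
\inf_N\bar r_N>0\quad\text{if }c>4,\qquad\quad\bar r_N\to0\quad\text{if }c\le4 .
\end{equation}

\medskip
\noindent{\bf Phases.}
Call $[2^j,2^{j+1})$ block $j$. Let $\alpha_j$ be the probability that a node has no link with length in this block, and put $\mu_j=1-\alpha_j$ and $\lambda_j=-\ln\alpha_j$. Then $\mu_j\asymp z$ in the harmonic family and $\mu_j\asymp1/(j+1)$ in the marginal family.

A link in block $j$ reduces the distance $d$ exactly when bit $j$ of $d$ is $1$. The probability of a dead end is therefore
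\[
D(d)=\prod_{j:\ d_j=1}\alpha_j .
\]
If there is a useful link, the search uses the highest block $j$ that contains one, and we say that bit $j$ \emph{fires}. This clears bit $j$ and leaves the higher bits unchanged. The lower bits become $y\in[0,2^j)$ with probability
\[
P(y)=\frac{p(\ell_y)}{\mu_j}\prod_{y'<y}\big(1-p(\ell_{y'})\big),\qquad\ell_y=2^j+\big(y\oplus(d\bmod2^j)\big).
\]
If $y$ and $\tilde y$ agree in all positions $\ge i$, then both $|y-\tilde y|$ and $|\ell_y-\ell_{\tilde y}|$ are less than $2^i$. For either family there is thus a constant $C_0$ such that
\begin{equation}\label{flat}
P(y)/P(\tilde y)\le\exp\big(C_02^{i-j}\big).
\end{equation}
Call a law on $[0,2^j)$ \emph{flat} if it satisfies (\ref{flat}) for all $i\le j$. A flat law is uniform up to constant factors. Mixtures of flat laws are flat, and so is the law of the lower bits given the upper ones.

Phase $m$ is the period during which the distance lies in block $m$. For a uniform target, each phase that occurs begins with flat lower bits. Consider the retrying walk in phase $m$ from any such start. Each step ends the phase with probability $\mu_m$. Hence
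\[
\nu(d)=\mu_m\times(\text{expected number of steps taken from }d)
\]
is a probability measure on block $m$.

Let $G(d)\le\nu(d)/\mu_m$ be the expected number of steps that the actual search takes from $d$, and let $h_m$ be its probability of failing in this phase. Then $h_m=\sum_dG(d)D(d)$ and $1-h_m=\mu_m\sum_dG(d)$. The first identity, and the Cauchy--Schwarz inequality applied to the second, give
\begin{equation}\label{hazard}
h_m\le\frac{\nu(D)}{\mu_m},\qquad\quad(1-h_m)^2\le h_m\,\mu_m\,\nu(1/D),
\end{equation}
where $\nu(\cdot)$ denotes the average under $\nu$. To use these bounds we show that most bits are nearly fair under $\nu$.

\medskip
\noindent{\bf The distribution of the bits.}
A prefix $\sigma$ of level $j\ge1$ specifies bits $m,\dots,j$, with bit $m$ equal to $1$. Let $D(\sigma)\le\alpha_m$ be the product of the $\alpha_i$ over its ones. Let $T(\sigma)$ be the expected number of steps that the retrying walk takes from states with this prefix, and let $I(\sigma)$ be the expected number of entrances to such states. Each of these steps leaves $\sigma$ with probability $1-D(\sigma)$, so $I(\sigma)=(1-D(\sigma))T(\sigma)$.

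Let $\theta(\sigma)$ be the fraction of entrances to $\sigma$ at which bit $j-1$ is $1$. These are the only entrances to the longer prefix $\sigma1$. The $\nu$-probability that bit $j-1$ is $1$, given $\sigma$, is therefore
\begin{equation}\label{q}
q(\sigma)=\frac{T(\sigma1)}{T(\sigma)}=\theta(\sigma)\,\frac{1-D(\sigma)}{1-D(\sigma)\alpha_{j-1}} .
\end{equation}
The last factor lies between $(1+\mu_{j-1}/(1-D(\sigma)))^{-1}$ and $1$. Flatness gives $\theta\ge1/C$, and $1-D(\sigma)\ge\mu_m$. Thus
\begin{equation}\label{crude}
q(\sigma)\ge1/C\qquad\text{whenever }\mu_{j-1}\asymp\mu_m .
\end{equation}

For a sharper estimate, write $I(\sigma)=\sum_{i=j}^mI_i(\sigma)$. Here $I_i$ counts the entrances caused by the firing of bit $i<m$, and $I_m$ counts the start of the phase. By (\ref{flat}),
\[
\big|\theta(\sigma)-\tfrac12\big|\le C\sum_{i=j}^m2^{j-i}\,\frac{I_i(\sigma)}{I(\sigma)} .
\]
For $i<m$, let $\sigma'$ be the truncation of $\sigma$ to level $i+1$. The expected number of firings of bit $i$ within $\sigma'$ is at most $\mu_iT(\sigma')$, and each lands in $\sigma$ with probability at most $C2^{j-i}$. On the other hand, flatness shows that a fraction at least $2^{j-i}/C$ of the entrances to $\sigma'$ are entrances to $\sigma$. Hence
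\[
\frac{I_i(\sigma)}{I(\sigma)}\le\frac{C\mu_i}{1-D(\sigma')} .
\]
Suppose that the truncation of $\sigma$ to some level $j_0\ge j$ has $D\le1-1/C$. Use the last bound for $i<j_0$ and the trivial bound $1$ for $i\ge j_0$. Since $\mu_i\le C\mu_{j-1}$ for $i\ge j$, equation (\ref{q}) gives
\begin{equation}\label{fair}
\big|q(\sigma)-\tfrac12\big|\le C\big(\mu_{j-1}+2^{j-j_0}\big).
\end{equation}

\medskip
\noindent{\bf The probability of a dead end.}
In the harmonic family (\ref{crude}) applies to every bit, so for all $z$ and $m$
\begin{equation}\label{expsmall}
\nu(D)\le e^{-zm/C}.
\end{equation}
Now put $\Lambda_m=\sum_{j\le m}\lambda_j$. We claim that
\begin{equation}\label{moments}
\nu(D)\le Ce^{-\Lambda_m/2},\qquad\quad\nu(1/D)\le Ce^{\Lambda_m/2}
\end{equation}
in two cases. The first is the marginal family, where $\Lambda_m=c\ln(m+1)+O(1)$. The second is the harmonic family with $z$ small and $m\le z^{-3/2}$, where $\Lambda_m=zm\ln2+O(z)$.

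Take $s=\lfloor m/2\rfloor$ in the first case and $s=\lfloor1/z\rfloor$ in the second. We may assume $m>s\ge1$, since otherwise $\Lambda_m=O(1)$ and the claim is trivial. Put $j_0=m-s$. In both cases
\[
\mu_i\asymp1/s\quad(j_0\le i\le m),\qquad\sum_{i\le m}\lambda_i^2=O(1),\qquad\Lambda_m=O(\sqrt s).
\]
By (\ref{crude}) and a Chernoff bound, at least $s/C$ of the bits $j_0,\dots,m-1$ are ones, except on an event of probability at most $Ce^{-s/C}$. That event contributes at most $Ce^{\Lambda_m-s/C}\le Ce^{-\Lambda_m/2}$ to either average.

Off that event the prefix of level $j_0$ has $D\le1-1/C$, so (\ref{fair}) applies to all lower bits. Given the bits above it, each bit $i<j_0$ contributes to $D^{\pm1}$ an expected factor
\[
1+q\,(e^{\mp\lambda_i}-1)\le\exp\big(\mp\lambda_i/2+C\lambda_i^2+C\lambda_i2^{i-j_0}\big).
\]
The error terms have bounded sum, and $\sum_{i=j_0}^m\lambda_i=O(1)$. Multiplying these bounds proves (\ref{moments}).

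\medskip
\noindent{\bf Location of the transition.}
For a uniform target, the point of entry into $[0,2^{m+1})$, given that there is one, is flat. It therefore lies in block $m$ with a probability $\pi_m\in[1/C,1-1/C]$, and
\begin{equation}\label{productformula}
\bar r_N=\prod_{m<n}(1-\pi_mh_m),\qquad\quad e^{-Ch_m}\le1-\pi_mh_m\le e^{-h_m/C}.
\end{equation}
The quantities $\pi_m$ and $h_m$ depend on $N$, but our bounds on them do not.

In the marginal family, (\ref{hazard}) and (\ref{moments}) give $h_m\asymp\min(1,m^{1-c/2})$ for $m\ge1$. This is summable exactly when $c>4$, which proves (\ref{cfour}).

In the harmonic family, (\ref{hazard}) and (\ref{expsmall}) give $h_m\le Cz^{-1}e^{-zm/C}$, which is summable for every $z>0$. From a fixed distance $d$, the leading bit fires at the first step with probability at least $z/C$. The resulting position is flat, so the same product bound applies to the rest of the search. This proves (\ref{xpos}).

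\medskip
\noindent{\bf The essential singularity.}
Let $z$ be small and put $m_*=\lceil(2/z)\log_2(1/z)\rceil$. Then $2^{-m_*}\asymp z^{2/z}$ and $2^{-zm_*/2}\asymp z$.

For $m_*\le m\le z^{-3/2}$ we have $h_m\le Cz^{-1}2^{-zm/2}$, and for larger $m$ we use (\ref{expsmall}). Together these give $\sum_{m\ge m_*}h_m\le C/z$. By the factors with $m\ge m_*$ in (\ref{productformula}), the search reaches $[0,2^{m_*})$ with probability at least $e^{-C/z}$. By flatness it then enters at $0$ with probability at least $2^{-m_*}/C$. This is the lower bound in (\ref{xsmall}).

For the upper bound, let $\rho_m$ be the supremum of the success probability over flat starts of phase $m$, and let $V_m=1+\sum_{k<m}2^k\rho_k$. A search from a flat point of $[0,2^m)$ succeeds with probability at most $C2^{-m}V_m$. For $m<m_*$, equations (\ref{hazard}) and (\ref{moments}) give $1-h_m\le Cz^{1/2}2^{zm/4}$. Hence $\rho_m\le Cz^{1/2}2^{zm/4}\,2^{-m}V_m$, that is,
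\[
V_{m+1}\le V_m\big(1+Cz^{1/2}2^{zm/4}\big).
\]
Since $\sum_{m<m_*}z^{1/2}2^{zm/4}\le C/z$, we obtain $\bar r_N\le C2^{-m_*}V_{m_*}\le z^{2/z}e^{C/z}$. This completes the proof of (\ref{xsmall}).

\section{Conclusion}

With link probability $z/d$, greedy search finds an arbitrarily distant node with probability bounded away from zero, for every $z>0$ and for both metrics. What appeared to be a transition is an essential singularity at $z=0$. The true transition lies at link probability $c/(d\ln d)$, with mean degree $2\ln\ln N$ on the circle and $4\ln\ln N$ for the XOR metric. At the critical point the search fails in both cases.

The factor of two has a simple origin. On the circle every link no longer than the remaining distance is useful. With the XOR metric a block of links is useful only when the corresponding bit is $1$, and (\ref{fair}) shows that this happens about half the time. The same effect turns $z^{1/z}$ into $z^{2/z}$. It confirms, for small $z$, Lancaster's observation that XOR routing is the less reliable of the two.

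For the XOR metric we have not found a criterion like (\ref{criterion}) for general $p$, nor the analogues of the constants $\kappa$ and $A$.

\appendix

\section{Estimates for the operator $L$}\label{operator}

Throughout, $z$ is small and $d\ge1$. Uniformly in $0<\beta\le1$,
\[
E_\beta(d)=\frac\beta d\,E_{1+\beta}(d-1)\asymp\beta d^{\beta-1},\qquad\sum_{i=0}^dE_\beta(i)=E_{1+\beta}(d)\asymp d^\beta .
\]
The product formula for the sine gives
\[
\frac{w_k}{E_z(k)}=\Big[\Big(1-\frac zk\Big)\prod_{i<k}\Big(1-\frac{z^2}{i^2}\Big)\Big]^{-1}=\omega\,\big(1+O(z/k)\big).
\]
Thus $w_k\asymp zk^{z-1}$ and $w_k=\omega E_z(k)+O(z^2k^{z-2})$.

\medskip
\noindent{\bf Proof of (\ref{ladder}).}
Multiplying generating functions gives
\[
\sum_{k=1}^dE_z(k)\,[E_\beta(d-k)-E_\beta(d)]=E_{\beta+z}(d)-E_{1+z}(d)E_\beta(d)=(1-Q_d)\,E_{\beta+z}(d),
\]
where
\[
Q_d=\prod_{i=0}^{d-1}\Big(1-\frac{z(1-\beta)}{(i+1)(i+\beta+z)}\Big).
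\]
We have $Q_\infty=1-\chi(\beta)$ and $0\le Q_d-Q_\infty\le z/d$. Replacing $Q_d$ by $Q_\infty$ therefore costs $O(z(\beta+z)d^{\beta+z-2})=O((\beta+z)w_d)$.

It remains to bound the effect of the error $O(z^2k^{z-2})$ in $w_k$. For $k\le d/2$ we have $0\le E_\beta(d-k)-E_\beta(d)\le C(1-\beta)kd^{\beta-2}$. These terms contribute at most $Cz^2d^{z-1}\cdot(1-\beta)d^{\beta-1}\ln d$, and the second factor is at most $1$. The terms with $k>d/2$ contribute at most $Cz^2d^{z-2}E_{1+\beta}(d)$. Both contributions are $O(zw_d)$, which proves (\ref{ladder}).

\medskip
\noindent{\bf Proof of (\ref{correction}).}
For $y\ge1$ we have $0<S\le1$, $|S'|\le1/y$ and $|S''|\le2/y^2$. Integration by parts gives $S-S'=y^{\delta-1}/\Gamma(\delta)$. Since $y_d-y_{d-1}=E_z(d)=zy_{d-1}/d$, Taylor's theorem gives
\[
\phi(d)=\frac zd\,y_{d-1}S'(y_{d-1})+O(z^2/d^2).
\]
The function $yS'(y)$ is bounded and has derivative $O(1/y)$. Hence
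\[
\phi(d)=O(z/d),\qquad\phi(d+1)-\phi(d)=O(z/d^2),\qquad\phi(d)=E_z(d)\,[S'(y_{d-1})+O(z)].
\]

Because $kw_k=z/a_k$ is increasing, the terms of $L\phi(d)$ with $k\le d/2$ total $O(zw_d)$. The term $\phi(d)\sum_{d/2<k\le d}w_k$ has the same bound. In what remains we use $w_{d-i}=w_d(1+O(i/d))$ for $i<d/2$, and obtain
\[
\sum_{0\le i<d/2}w_{d-i}\,\phi(i)=w_d\Big[\sum_{0\le i<d}\phi(i)+O(z)\Big]=w_d\,[S(y_{d-1})+O(z)].
\]
Since $w_d=E_z(d)(1+O(z))$, it follows that
\[
(L-1)\phi(d)=E_z(d)\,\frac{y_{d-1}^{\delta-1}}{\Gamma(\delta)}+O(zw_d)=\frac{z\,y_{d-1}^{\delta}}{d\,\Gamma(\delta)}+O(zw_d).
\]
Finally, $\ln(1+\delta z/i)=\delta\ln(1+z/i)+O(z^2/i^2)$ gives $E_{1+\delta z}(d-1)=y_{d-1}^\delta(1+O(z^2))$. The main term above is therefore $c_0E_{\delta z}(d)(1+O(z^2))$, which proves (\ref{correction}).

\section{The coefficients $c_n$}\label{product}

Write $\chi(\beta)=z(1-\beta)\Phi_z(\beta)/(\beta+z)$. Then
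\[
(1-\beta)\Phi_z(\beta)=1-\frac{\beta(R-1)}z,\qquad R=\frac{\Gamma(1+\beta+z)}{\Gamma(1+\beta)\Gamma(1+z)} .
\]
We have $R=1$ when $\beta=0$ or $z=0$, and $R=1+z$ when $\beta=1$. So $\Phi$ is jointly analytic near $\beta\in[0,1]$, $z=0$, with $\Phi_z(0)=1$ and $(1-\beta)\Phi_z(\beta)=1-O(\beta^2)$.

Also $R\ge1$ by the log-convexity of $\Gamma$, and $\chi>0$ for $0<\beta<1$ by the product for $Q_\infty$. Hence $(n+1+\delta)\chi(\beta_n)$ lies in $(0,1]$ and equals $1-O((n+1)^2z^2)$. As $\omega=1+O(z^2)$, this gives the estimate for $c_n$ used in the text.

Since $1-\beta_n=(K-n)z$, the last coefficient is
\[
c_K=\frac{\omega^Kz^KK!}{\Gamma(K+1+\delta)}\prod_{n=0}^{K-1}\Phi_z(\beta_n)=z^{1/z}\,\big(1+O(z)\big)\prod_{n=0}^{K-1}\Phi_z(\beta_n).
\]
For fixed $\beta\in(0,1)$, expansion in $z$ gives $\chi=zu-\frac12z^2(u^2-u'-\zeta(2))+O(z^3)$. Therefore
\[
\Phi_0(\beta)=\frac{\beta u}{1-\beta},\qquad\quad\partial_z\ln\Phi_z\big|_{z=0}=\frac1\beta-\frac u2+\frac{u'+\zeta(2)}{2u}.
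\]
Here $u>0$, with $u\sim1/\beta$ as $\beta\to0$ and $u\sim\zeta(2)(1-\beta)$ as $\beta\to1$. Thus $\Phi_0>0$ on $[0,1]$ and $\Phi_0(1)=\zeta(2)$.

The points $\beta_0,\dots,\beta_{K-1}$ are the midpoints of cells of width $z$ covering $[(\delta-\frac12)z,\,1-\frac z2]$. The midpoint rule gives
\[
\sum_{n=0}^{K-1}\ln\Phi_z(\beta_n)=\frac1z\int_0^1\ln\Phi_0\,d\beta+\int_0^1\partial_z\ln\Phi_z\big|_{z=0}\,d\beta-\frac12\ln\zeta(2)+O(z).
\]
The first integral is $\ln\kappa$. For the second, integrate over $[\epsilon,1-\epsilon]$ and put $\ell=\ln(1/\epsilon)$. Up to $o(1)$,
\[
\int\frac{d\beta}\beta=\ell,\qquad\int u\,d\beta=\ell-\gamma,\qquad\int\frac{u'}u\,d\beta=\ln\zeta(2)-2\ell,\qquad\int\frac{\zeta(2)}u\,d\beta=J+\ell .
\]
The terms in $\ell$ cancel, leaving $\frac12(\gamma+\ln\zeta(2)+J)$. Hence
\[
c_K=e^{(\gamma+J)/2}\,(\kappa z)^{1/z}\,\big(1+O(z)\big),
\]
which with $r=(c_K/e)(1+O(z))$ is (\ref{asymptotic}).

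\end{document}
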